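\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for a biofilm model]{A short existence proof for a
degenerate Cahn--Hilliard-type system modeling biofilm growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the theorem of Helmer and J\"ungel on global bounded weak
solutions to a biofilm model, which couples a Cahn--Hilliard equation with degenerate
mobility and logarithmic potential to a degenerate reaction-diffusion equation. The
Galerkin method is applied to the derivative of the convex part of the energy instead of
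the biomass fraction. The pointwise bounds then hold by construction, the mobility and
the potential are left unchanged, no entropy inequality is needed, and there is only one
limit. The result, including the strong continuity in $H^1$, is obtained for Lipschitz
domains of any dimension. The $H^2$ regularity holds whenever the Neumann problem has
it, and an example shows that it may fail otherwise.
\end{abstract}

\keywords{Biofilms, Cahn--Hilliard equation, degenerate mobility, logarithmic potential,
Galerkin method, weak solutions.}

\subjclass[2020]{35K35, 35K65, 35K67, 35Q92.}

\maketitle


\section{Introduction}

A biofilm is a colony of bacteria that lives in a self-produced polymer matrix and feeds
on a substrate dissolved in the surrounding fluid. Helmer and J\"ungel \cite{HeJu23}
proved that a phase-field description of its growth, adapted from \cite{WaZh12}, has
global bounded weak solutions. The purpose of this note is a simpler proof of their
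theorem.

\subsection{Model setting}

The biomass fraction $u$ and the substrate concentration $v$ solve
\begin{align}
  & \pa_t v - \diver((1-u)\na v) = g(u,v), \label{1.v} \\
  & \pa_t u - \diver(M(u)\na\mu) = h(u,v), \quad \mu=-\Delta u+f'(u) \label{1.u}
\end{align}
in $\Omega_T=\Omega\times(0,T)$, together with
\begin{equation}\label{1.bc}
  (u,v)(0)=(u^0,v^0), \qquad
  (1-u)\na v\cdot\nu = M(u)\na\mu\cdot\nu = \na u\cdot\nu = 0\quad\mbox{on }\pa\Omega.
\end{equation}
For parameters $N,\lambda>0$, the nonlinearities are
\begin{align*}
  & M(u)=u(1-u), \quad g(u,v)=-ug_0(v), \quad h(u,v)=M(u)h_0(v), \\
  & f(u)=F(u)+\lambda u(1-u), \quad F(u)=N^{-1}u\log u+(1-u)\log(1-u).
\end{align*}
Notice that $MF'$ is bounded on $(0,1)$, that $Mf''$ is a polynomial, and that
\begin{equation}\label{1.MF}
  c\le M(s)F''(s)=\frac{1-s}{N}+s\le\frac1c \quad\mbox{for }0<s<1,
  \quad\mbox{where }c=\min\{N,1/N\}.
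\end{equation}

\subsection{State of the art}

The standard treatment of degenerate Cahn--Hilliard equations is due to Elliott and
Garcke \cite{ElGa96}, who also introduced the weak formulation of the flux used below.
One regularizes the mobility and the potential, solves the regularized problem by a
Galerkin method, and removes the regularization with the help of an energy and an entropy
inequality. The latter yields both the estimate for $\Delta u$ and the bounds
$0\le u\le 1$. The proof in \cite{HeJu23} follows this route, with an artificial
diffusion for $v$ and a Browder--Minty argument for the reaction terms. Regularization
and entropy estimates are also the basis of the recent work \cite{GLNS26} on a model with
reactions. Without reactions, minimizing movements are an alternative \cite{LMS12}. For
the de Gennes energy, Conti, Giorgini, and Ricchi \cite{CGR26} regularize the mobility
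and the gradient coefficient but keep the logarithmic potential, and in convex domains
they deduce second-order bounds from the energy estimate. Lemma \ref{lem.diss} below is
in the same spirit.

Our scheme borrows from the boundedness-by-entropy method for cross-diffusion systems
\cite{BDPS10,Jue15}, in which the derivative of a convex functional serves as the
unknown. Galerkin methods in such variables appear in \cite{BPS22,Egg19}. There, the
change of unknowns is pointwise; here, it is the solution of an elliptic problem.

\subsection{Main result and key ideas}

Let $T>0$ be arbitrary. Our hypotheses are:
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge 1$, is a bounded Lipschitz domain.
\item[(A2)] Initial data: $u^0\in H^1(\Omega)$, $v^0\in L^2(\Omega)$, and
$0\le u^0,v^0\le 1$.
\item[(A3)] Source terms: $g_0,h_0\in C^0([0,1])$, $g_0$ is nondecreasing, and
$g_0(0)=0$.
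\end{itemize}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$,
$\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the
pairing of $H^1(\Omega)'$ and $H^1(\Omega)$. The symbol $\Delta$ denotes the Neumann
Laplacian. Thus, $y\in D(\Delta)$ means that $y\in H^1(\Omega)$,
$\Delta y\in L^2(\Omega)$, and $(\na y,\na\phi)=-(\Delta y,\phi)$ for all
$\phi\in H^1(\Omega)$.

\begin{theorem}[Global existence]\label{thm.ex}
Under (A1)--(A3), there are functions $0\le u,v\le 1$ and fluxes
$I,J\in L^2(\Omega_T;\R^d)$ with
$$
  u\in L^2(0,T;D(\Delta))\cap C^0([0,T];H^1(\Omega)), \quad
  \pa_t u,\,\pa_t v\in L^2(0,T;H^1(\Omega)'),
$$
such that $(u,v)(0)=(u^0,v^0)$ and, for all $\phi\in L^2(0,T;H^1(\Omega))$,
\begin{align}
  \int_0^T\big(\langle\pa_t v,\phi\rangle+(I,\na\phi)\big)dt
  &= \int_0^T(g(u,v),\phi)dt, \label{1.wv} \\
  \int_0^T\big(\langle\pa_t u,\phi\rangle+(J,\na\phi)\big)dt
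  &= \int_0^T(h(u,v),\phi)dt. \label{1.wu}
\end{align}
The identities $I=(1-u)\na v$ and $J=M(u)\na\mu$ hold in the sense that
\begin{align}
  \int_{\Omega_T}I\cdot\xi\,dxdt
  &= \int_{\Omega_T}v\big(\na u\cdot\xi-(1-u)\diver\xi\big)dxdt, \label{1.I} \\
  \int_{\Omega_T}J\cdot\chi\,dxdt
  &= \int_{\Omega_T}\big(\Delta u\diver(M(u)\chi)+(Mf'')(u)\na u\cdot\chi\big)dxdt
  \label{1.J}
\end{align}
for all $\xi,\chi\in L^2(0,T;H^1(\Omega;\R^d))$ with $\xi\cdot\nu=\chi\cdot\nu=0$ on
$\pa\Omega$. If $D(\Delta)\subset H^2(\Omega)$, for instance if $\Omega$ is convex or of
class $C^{1,1}$, then $u\in L^2(0,T;H^2(\Omega))$.
\end{theorem}

This is \cite[Theorem 1]{HeJu23} with weaker conditions on the data: $u^0$ may touch $0$
and $1$, and $h_0$ need not be monotone or differentiable. We have made two corrections
to the statement in the arXiv version of that paper. First, the signs in the definitions
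of the fluxes have been adjusted to agree with \eqref{1.v}--\eqref{1.u}. Second, the
$H^2$ regularity is asserted there for every Lipschitz domain. This is false (Remark
\ref{rem.H2}), so we state the elliptic regularity on which it rests as a condition.
Every other assertion is proved here for all Lipschitz domains.

The proof has three ingredients. The first one is to discretize $p=-\Delta u+F'(u)$ and
to recover $u$ by solving this equation exactly. Since $F'$ blows up at $0$ and $1$, a
bounded $p$ gives a function $u$ that stays away from these values. So $M$ and $f$ need
no modification, and all cancellations between them hold for the approximate solutions.

The second ingredient is the relation
\begin{equation}\label{1.key}
  \|\Delta u\|^2+\int_\Omega F''(u)|\na u|^2dx = (\na u,\na p)
  \le \|M(u)^{-1/2}\na u\|\,\|M(u)^{1/2}\na p\|.
\end{equation}
As $F''\ge c/M$, it shows that the energy dissipation controls $\Delta u$ and
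$M(u)^{-1/2}\na u$. This replaces the entropy inequality. It also bounds the source term
$(h,p)$ without differentiating $h$, so the estimate for $u$ does not involve $\na v$.

The third ingredient is the classical passage from convergence of norms to strong
convergence. The bound for $M(u)^{-1/2}\na u$ gives $\sqrt{1-u}\in L^2(0,T;H^1(\Omega))$,
which allows us to estimate $\|v(t)\|$ from below in the limit equation. The approximate
concentrations then converge strongly, and both reaction terms are identified at once.
This includes the set $\{u=1\}$, where the diffusion vanishes but $g$ need not.

The scheme is set up in Section \ref{sec.approx} and estimated in Section \ref{sec.unif},
and Section \ref{sec.limit} contains the limit. At that point, a weak solution has been
constructed. Section \ref{sec.reg} adds two properties that are stated in \cite{HeJu23}
but not derived there, namely the strong continuity in $H^1(\Omega)$ and the validity of
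\eqref{1.J} for unbounded $\chi$. Only that section uses more than basic functional
analysis. Constants $C$ depend at most on $\Omega$, $T$, and the data.


\section{Existence for the approximate system}\label{sec.approx}

\subsection{Change of unknowns}

On the set $K=\{y\in H^1(\Omega):0\le y\le 1\}$, consider the strictly convex energy
$$
  E(y)=\int_\Omega\Big(\frac12|\na y|^2+F(y)\Big)dx\ge\frac12\|\na y\|^2-C.
$$

\begin{lemma}[Recovery of $u$]\label{lem.U}
For $p\in L^\infty(\Omega)$, the functional $E(y)-(p,y)$ has a unique minimizer
$u=U(p)$ in $K$. Its values lie in a compact subinterval of $(0,1)$, and
$-\Delta u+F'(u)=p$. Moreover,
\begin{equation}\label{2.mono}
  (U(p)-U(\bar p),p-\bar p)\ge c\|U(p)-U(\bar p)\|_{H^1(\Omega)}^2
  \quad\mbox{for }p,\bar p\in L^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The direct method gives a unique minimizer $u$. Choose $0<\alpha<\beta<1$ with
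$F'(\alpha)\le p\le F'(\beta)$. Replacing $u$ by $\min\{\beta,\max\{\alpha,u\}\}$
increases neither $|\na u|$ nor $F(u)-pu$, so $\alpha\le u\le\beta$ by uniqueness. We may
therefore vary $u$ in every bounded direction in $H^1(\Omega)$, and the equation follows
by density. For \eqref{2.mono}, test the difference of two such equations with
$U(p)-U(\bar p)$ and use $F''\ge c$.
\end{proof}

For the substrate, we use $V(z)=\min\{1,\max\{0,z\}\}$, which is the minimizer of
$\frac12\|y\|^2-(z,y)$ among all functions $0\le y\le 1$. Both $U$ and $V$ are monotone
and Lipschitz continuous with respect to the $L^2(\Omega)$ norm.

\subsection{Galerkin approximation}

Let $P_n$ be the space of polynomials of degree at most $n\in\N$. The union of these
spaces is dense in $H^1(\Omega)$. We look for $p(t),z(t)\in P_n$ such that
$$
  u=U(p), \quad v=V(z), \quad \mu=p+\lambda(1-2u)=-\Delta u+f'(u)
$$
satisfy, for all $\phi\in P_n$,
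\begin{align}
  & \frac{d}{dt}\Big(u+\frac pn,\phi\Big)=-(M(u)\na\mu,\na\phi)+(h(u,v),\phi),
  \label{2.u} \\
  & \frac{d}{dt}\Big(v+\frac zn,\phi\Big)=-((1-u)\na v,\na\phi)+(g(u,v),\phi),
  \label{2.v} \\
  & \Big(u(0)+\frac{p(0)}{n},\phi\Big)=(u^0,\phi), \quad
  \Big(v(0)+\frac{z(0)}{n},\phi\Big)=(v^0,\phi). \label{2.ic}
\end{align}
The bounds $0<u<1$ and $0\le v\le 1$ are built in.

\begin{lemma}[Local existence]\label{lem.loc}
Problem \eqref{2.u}--\eqref{2.ic} has a locally Lipschitz continuous solution $(p,z)$,
which can be continued as long as it is bounded.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $L^2(\Omega)$ projection onto $P_n$. The maps
$p\mapsto\Pi U(p)+p/n$ and $z\mapsto\Pi V(z)+z/n$ are Lipschitz continuous and strongly
monotone on $P_n$. Hence, they are bijections with Lipschitz continuous inverses. With
their values as unknowns, \eqref{2.u}--\eqref{2.ic} is an initial-value problem for an
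ordinary differential system. Its right-hand side is continuous, because
$U:P_n\to H^1(\Omega)$ is continuous by \eqref{2.mono}, and $V$ is continuous from $P_n$
to $L^2(\Omega)$ and maps bounded sets to bounded sets of $H^1(\Omega)$. Peano's theorem
applies.
\end{proof}


\section{Uniform estimates}\label{sec.unif}

\begin{lemma}[Control by the dissipation]\label{lem.diss}
Let $p\in H^1(\Omega)\cap L^\infty(\Omega)$, $u=U(p)$, $\sigma=M(u)^{1/2}$, and
$D=\|\sigma\na p\|$. Then $\Delta u\in H^1(\Omega)\cap L^\infty(\Omega)$ and
$$
  \|\Delta u\|+\|\sigma^{-1}\na u\|+\|\sigma\na\Delta u\|\le CD.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem.U}, $\Delta u=F'(u)-p\in H^1(\Omega)\cap L^\infty(\Omega)$. Hence,
$-(\na u,\na\Delta u)=\|\Delta u\|^2$, which proves \eqref{1.key}. By \eqref{1.MF},
$$
  \|\Delta u\|^2+c\|\sigma^{-1}\na u\|^2\le\|\sigma^{-1}\na u\|D.
$$
This bounds the first two terms. For the third one, write
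$\sigma\na\Delta u=(MF'')(u)\sigma^{-1}\na u-\sigma\na p$.
\end{proof}

\begin{lemma}[Energy estimates]\label{lem.energy}
The solution from Lemma \ref{lem.loc} exists on $[0,T]$, and for $0\le t\le T$,
\begin{align}
  \|\na u(t)\|^2+\frac1n\|p(t)\|^2+\int_0^t\|M(u)^{1/2}\na p\|^2ds &\le C,
  \label{3.u} \\
  \frac12\|v(t)\|^2+\frac{1}{2n}\|z(t)\|^2+\int_0^t\|(1-u)^{1/2}\na v\|^2ds
  &\le\frac12\|v^0\|^2+\int_0^t(g(u,v),v)ds. \label{3.v}
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: Biomass.} The curve $t\mapsto u(t)$ is locally Lipschitz continuous in
$L^2(\Omega)$, and the minimality of $u(s)$ and $u(t)$ means that
$$
  (p(s),u(t)-u(s))\le E(u(t))-E(u(s))\le(p(t),u(t)-u(s)).
$$
Thus, $E(u)$ is locally Lipschitz continuous with derivative $(p,\pa_t u)$. Similarly,
minimality and \eqref{2.ic} give
$$
  E(u(0))-E(u^0)\le(p(0),u(0)-u^0)=-\frac1n\|p(0)\|^2.
$$
We take $\phi=p$ in \eqref{2.u} and apply Lemma \ref{lem.diss}. Since $h$ and $hF'(u)$
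are bounded and $\|\na u\|^2=-(u,\Delta u)\le CD$,
\begin{align*}
  \frac{d}{dt}\Big(E(u)+\frac{1}{2n}\|p\|^2\Big)+D^2
  &= 2\lambda(M(u)\na u,\na p)+(h(u,v),F'(u)-\Delta u) \\
  &\le C(D^{3/2}+1+D)\le\frac12D^2+C.
\end{align*}
An integration in time yields \eqref{3.u}.

{\em Step 2: Substrate.} The same minimality argument shows that
$\frac12\frac{d}{dt}\|v\|^2=(z,\pa_t v)$ and
$\frac12\|v(0)\|^2+\frac1n\|z(0)\|^2\le\frac12\|v^0\|^2$. We take $\phi=z$ in
\eqref{2.v}. Here, $\na v\cdot\na z=|\na v|^2$, and $g(u,v)z\le g(u,v)v\le 0$ because
$g_0\ge 0$ and $g_0(0)=0$. This proves \eqref{3.v}. The two estimates bound $p$ and $z$,
so the solution is global.
\end{proof}


\section{The limit $n\to\infty$}\label{sec.limit}

We attach the index $n$ to the approximate solutions and set
$$
  \sigma_n=M(u_n)^{1/2}, \quad \rho_n=(1-u_n)^{1/2}, \quad
  g_n=g(u_n,v_n), \quad h_n=h(u_n,v_n).
$$
By Lemmas \ref{lem.diss} and \ref{lem.energy}, the functions $\Delta u_n$,
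$\rho_n\na v_n$, $\sigma_n\na\mu_n$, $g_n$, $h_n$ are bounded in $L^2(\Omega_T)$, and so
is $\na\rho_n$, since $|\na\rho_n|\le|\na u_n|/\sigma_n$. Along a subsequence,
$$
  \rho_n\na v_n\rightharpoonup q, \quad \sigma_n\na\mu_n\rightharpoonup j, \quad
  g_n\rightharpoonup\bar g, \quad h_n\rightharpoonup\bar h
  \quad\mbox{weakly in }L^2(\Omega_T).
$$

\begin{lemma}[Limit system]\label{lem.limit}
Along a further subsequence, $u_n\to u$ a.e.\ and in $L^2(0,T;H^1(\Omega))$,
$\Delta u_n\rightharpoonup\Delta u$ in $L^2(\Omega_T)$, and
$v_n(t)\rightharpoonup v(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$. The limits satisfy
$0\le u,v\le 1$ and the initial conditions, and $u:[0,T]\to H^1(\Omega)$ is weakly
continuous. Set
$$
  \rho=(1-u)^{1/2}, \quad \sigma=M(u)^{1/2}, \quad I=\rho q, \quad J=\sigma j.
$$
Then $\rho\in L^2(0,T;H^1(\Omega))$, $\pa_t u,\pa_t v\in L^2(0,T;H^1(\Omega)')$, and
\eqref{1.wv}--\eqref{1.J} hold with $\bar g,\bar h$ in place of $g(u,v),h(u,v)$, provided
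that $\chi$ is bounded.
\end{lemma}

\begin{proof}
{\em Step 1: Compactness.} For a fixed polynomial $\phi$, the functions
$(u_n+p_n/n,\phi)$ and $(v_n+z_n/n,\phi)$ are bounded in $H^1(0,T)$ by
\eqref{2.u}--\eqref{2.v}. Furthermore, $\|p_n/n\|+\|z_n/n\|\le Cn^{-1/2}$. The
Arzel\`a--Ascoli theorem and a diagonal argument provide a subsequence such that
$u_n(t)\rightharpoonup u(t)$ and $v_n(t)\rightharpoonup v(t)$ in $L^2(\Omega)$ for every
$t$. The limits are weakly continuous, take values in $[0,1]$, and start from $u^0$ and
$v^0$. As $u_n(t)$ is bounded in $H^1(\Omega)$, $u$ is weakly continuous in
$H^1(\Omega)$, and $u_n(t)\to u(t)$ in $L^2(\Omega)$ by Rellich's theorem. Hence,
$u_n\to u$ in $L^2(\Omega_T)$ and, for a subsequence, a.e. It follows that
$\Delta u_n\rightharpoonup\Delta u$ and $\na\rho_n\rightharpoonup\na\rho$ in
$L^2(\Omega_T)$. The gradients converge strongly, since
$\|\na(u_n-u)\|^2\le\|u_n-u\|\,\|\Delta(u_n-u)\|$.

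{\em Step 2: Equations.} Since $\rho_n\to\rho$ and $\sigma_n\to\sigma$ boundedly a.e.,
the fluxes $I_n=(1-u_n)\na v_n$ and $J_n=M(u_n)\na\mu_n$ converge weakly in
$L^2(\Omega_T)$ to $I$ and $J$. We integrate \eqref{2.u} over $(0,t)$ and pass to the
limit:
$$
  (u(t)-u^0,\phi)=\int_0^t\big((\bar h,\phi)-(J,\na\phi)\big)ds.
$$
This holds for all polynomials and thus for all $\phi\in H^1(\Omega)$. It gives the
regularity of $\pa_t u$ and \eqref{1.wu}. The equation for $v$ is obtained in the same
way.

{\em Step 3: Fluxes.} We have $J_n=-M(u_n)\na\Delta u_n+(Mf'')(u_n)\na u_n$ exactly. By
the divergence theorem, $u_n,v_n,I_n,J_n$ satisfy \eqref{1.I} and \eqref{1.J} for all
$\xi$ and $\chi$ as in Theorem \ref{thm.ex}. In \eqref{1.I}, $v_n$ converges weakly* in
$L^\infty(\Omega_T)$ and its cofactor strongly in $L^1(\Omega_T)$. In \eqref{1.J},
$\Delta u_n$ converges weakly in $L^2(\Omega_T)$, while $(Mf'')(u_n)\na u_n$ and, for
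bounded $\chi$, also $\diver(M(u_n)\chi)$ converge strongly in $L^2(\Omega_T)$. So both
identities pass to the limit.
\end{proof}

To identify $\bar g$ and $\bar h$, we would like to test the limit equation with $v$, but
$v$ need not have a gradient. We smooth it by $R_\eps=(1-\eps\Delta)^{-1}$, $\eps>0$.
Recall that $R_\eps:H^1(\Omega)'\to H^1(\Omega)$ is bounded and symmetric, that $R_\eps$
is a contraction on $L^r(\Omega)$ for $2\le r\le\infty$, and that it converges strongly
to the identity in $L^2(\Omega)$ and in $H^1(\Omega)$ as $\eps\to0$. The next lemma plays
the role of the commutator estimate of Friedrichs and DiPerna--Lions \cite{DiLi89}.

\begin{lemma}[Weighted resolvent estimate]\label{lem.res}
Let $\theta\in H^1(\Omega)\cap L^\infty(\Omega)$, $w\in L^\infty(\Omega)$, and
$q\in L^2(\Omega;\R^d)$ satisfy $\na(\theta^2w)=w\na(\theta^2)+\theta q$ in the sense of
distributions. Then
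$$
  \|\theta\na R_\eps w\|\le\|q\|+2\|(R_\eps w-w)\na\theta\|.
$$
\end{lemma}

\begin{proof}
Set $y=R_\eps w-w=\eps\Delta R_\eps w$ and $X=\theta\na R_\eps w$. By assumption,
$\theta^2y\in H^1(\Omega)$ with $\na(\theta^2y)=\theta(X-q+2y\na\theta)$. Therefore,
$$
  0\le\eps^{-1}\|\theta y\|^2=(\Delta R_\eps w,\theta^2y)=-(X,X-q+2y\na\theta),
$$
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}[Strong convergence of the substrate]\label{lem.strong}
For every $t$, $v_n(t)\to v(t)$ in $L^2(\Omega)$. Consequently, $\bar g=g(u,v)$ and
$\bar h=h(u,v)$.
\end{lemma}

\begin{proof}
Identity \eqref{1.I} states that $\na(\rho^2v)=v\na(\rho^2)+\rho q$ for a.e.\ time. We
test the limit equation for $v$ with $R_\eps v$ on $(0,t)$ and use Lemma \ref{lem.res}:
\begin{align*}
  \frac12(v,R_\eps v)\Big|_0^t
  &= \int_0^t\big((\bar g,R_\eps v)-(q,\rho\na R_\eps v)\big)ds \\
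  &\ge \int_0^t\big((\bar g,R_\eps v)-\|q\|^2-2\|q\|\,\|(R_\eps v-v)\na\rho\|\big)ds.
\end{align*}
Since $R_\eps v-v$ is bounded and tends to zero in measure, dominated convergence gives
\begin{equation}\label{4.low}
  \frac12\|v(t)\|^2\ge\frac12\|v^0\|^2+\int_0^t\big((\bar g,v)-\|q\|^2\big)ds.
\end{equation}
On the other hand, the monotonicity of $g_0$ implies that
$$
  \int_0^t(g_n,v_n)ds\le\int_0^t\big((g_n,v)+(g(u_n,v),v_n-v)\big)ds
  \to\int_0^t(\bar g,v)ds.
$$
By \eqref{3.v} and weak lower semicontinuity, $\limsup_{n\to\infty}\frac12\|v_n(t)\|^2$
is at most the right-hand side of \eqref{4.low}. Thus,
$\limsup_{n\to\infty}\|v_n(t)\|\le\|v(t)\|$, and the weak convergence of $v_n(t)$ is
strong. Then $v_n\to v$ in $L^2(\Omega_T)$, and the continuity of $g$ and $h$ identifies
the limits.
\end{proof}


\section{Regularity of the solution}\label{sec.reg}

It remains to admit unbounded $\chi$ and to prove strong continuity in $H^1(\Omega)$.
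Both follow from an inequality of the type found by Bernis \cite{Ber96} and Gr\"un
\cite{Gru01} for thin films. In smooth domains, one could base it on the estimate
$\|\na\sqrt y\|_6^2\le C\|D^2y\|_3$, which goes back to Lions and Villani \cite{LiVi95}.
In Lipschitz domains, we replace $\sqrt y$ by a comparable function. For this, we use two
classical facts about the Neumann heat semigroup $S_t=e^{t\Delta}$, valid for all
nonnegative $k\in L^\infty(\Omega)$.
\begin{itemize}
\item[(H)] Moser's Harnack inequality, up to the boundary \cite[Chapter 3]{GySa11}: The
function $S_tk(x)$ is continuous in $\Omega\times(0,\infty)$, and
$S_tk(x)\le CS_{2t}k(x')$ whenever $x$ and $x'$ can be joined in $\Omega$ by a path of
length at most $\sqrt t$. (The reference treats inner uniform domains, which include
bounded Lipschitz domains.)
\item[(M)] Stein's maximal theorem \cite[Section III.3]{Ste70}:
$\|\sup_{t>0}S_tk\|_3\le C\|k\|_3$.
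\end{itemize}

\begin{lemma}[Substitute for the square root]\label{lem.root}
Let $y\in D(\Delta)$ with $y\ge0$ and $y,\Delta y\in L^\infty(\Omega)$. Then there is
$\theta\in W^{1,\infty}(\Omega)$ such that $\theta\le\sqrt y\le C\theta$ and
$\|\na\theta\|_6^2\le C\|\Delta y\|_3$.
\end{lemma}

\begin{proof}
Set $k=|\Delta y|$ and $m=\sup_{t>0}(S_tk)^{1/2}$, which is a bounded Borel function. We
have
\begin{equation}\label{5.St}
  |y-S_ty|\le\int_0^tS_sk\,ds.
\end{equation}
In particular, $y$ is a uniform limit of continuous functions, and \eqref{5.St} holds at
every point. Let $\gamma:[0,\ell]\to\Omega$ be a polygonal path from $x$ to $x'$,
parametrized by arc length, and let $L=\int_0^\ell m(\gamma(\tau))d\tau$. For
$0<r\le2\ell$, (H) shows that $b(r):=(S_{r^2}k(x))^{1/2}\le Cm(\gamma(\tau))$ for all
$0\le\tau\le r/2$. Hence, $rb(r)\le CL$ and $b(r)\le Cm(\gamma(r/2))$, so that
$$
  \int_0^{4\ell^2}S_sk(x)ds=2\int_0^{2\ell}rb(r)^2dr\le CL^2.
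$$
The same bound holds at $x'$. By \eqref{5.St} and (H),
$$
  y(x)\le S_{\ell^2}y(x)+CL^2\le CS_{2\ell^2}y(x')+CL^2\le C(y(x')+L^2).
$$
Define $\theta(x)$ as the infimum of $\sqrt{y(x')}+L$ over all such paths starting at
$x$, including the constant one. Then $\theta\le\sqrt y\le C\theta$. Along any segment in
$\Omega$, $\theta$ changes by at most the integral of $m$. Thus, $\theta$ is locally
Lipschitz continuous with $|\pa_i\theta|\le m$ a.e.\ for $i=1,\ldots,d$, and (M) gives
the bound for $\na\theta$.
\end{proof}

\begin{lemma}[Bernis-type estimate]\label{lem.bernis}
In the setting of Lemma \ref{lem.diss}, for all $\eps>0$,
$$
  \|\Delta u\na u\|+\|\sigma\na R_\eps\Delta u\|\le CD.
$$
\end{lemma}

\begin{proof}
Set $w=\Delta u$, $A=\|\sigma^{-1}w\na u\|$, and $B=\|w\|_3^{3/2}$, and recall that
$\|\sigma\na w\|\le CD$. Let $\theta_0$ and $\theta_1$ be the functions that Lemma
\ref{lem.root} assigns to $u$ and $1-u$. Then
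$$
  \psi=\log\frac{u}{\theta_0^2}-\log\frac{1-u}{\theta_1^2}\in H^1(\Omega)
  \quad\mbox{satisfies}\quad |\psi|\le C, \quad
  \Big|\na\psi-\frac{\na u}{\sigma^2}\Big|
  \le\frac{C}{\sigma}(|\na\theta_0|+|\na\theta_1|),
$$
and $\|w\na\theta_i\|\le\|w\|_3\|\na\theta_i\|_6\le CB$. Testing $\Delta u=w$ with
$|w|w$ and with $w^2\psi$, we find that
\begin{align*}
  B^2 &= -2\int_\Omega|w|\na w\cdot\na u\,dx\le CAD, \\
  A^2 &= -\int_\Omega\Big(w^3\psi+2\psi w\na w\cdot\na u
  +w^2\na u\cdot\Big(\na\psi-\frac{\na u}{\sigma^2}\Big)\Big)dx\le C(B^2+AD+AB).
\end{align*}
Young's inequality yields $A+B\le CD$, which bounds the first term because $\sigma\le1$.
For the second one, let $\theta=\theta_0\theta_1$. Then $\theta\le\sigma\le C\theta$ and
$|\na\theta|\le|\na\theta_0|+|\na\theta_1|$, and Lemma \ref{lem.res} with $q=\theta\na w$
gives
$$
  \|\theta\na R_\eps w\|\le\|\theta\na w\|+4\|w\|_3\|\na\theta\|_6\le C(D+B)\le CD.
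  \qedhere
$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.ex}]
{\em Step 1: Unbounded test fields.} By Lemma \ref{lem.bernis} and \eqref{3.u},
$M'(u_n)\Delta u_n\na u_n$ is bounded in $L^2(\Omega_T)$. It converges to
$M'(u)\Delta u\na u$ against bounded functions and hence weakly in $L^2(\Omega_T)$. This
was the only term in Lemma \ref{lem.limit} that required $\chi$ to be bounded.

{\em Step 2: Continuity in time.} For fixed $\eps$,
$\sigma_n\na R_\eps\Delta u_n\rightharpoonup\sigma\na R_\eps\Delta u$ in $L^2(\Omega_T)$.
So Lemma \ref{lem.bernis} bounds $\sigma\na R_\eps\Delta u$ in $L^2(\Omega_T)$ uniformly
in $\eps$. We test \eqref{1.wu} on $(s,t)$ with $(u-R_\eps u)/\eps=-R_\eps\Delta u$.
Since $(u,u-R_\eps u)/\eps=(\na u,\na R_\eps u)$ and $J=\sigma j$,
$$
  \frac12(\na u,\na R_\eps u)\Big|_s^t
  =\int_s^t\big((j,\sigma\na R_\eps\Delta u)-(h(u,v),R_\eps\Delta u)\big)d\tau.
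$$
In the limit $\eps\to0$, we obtain for all $0\le s<t\le T$
$$
  \big|\|\na u(t)\|^2-\|\na u(s)\|^2\big|
  \le C\bigg(\int_s^t(\|j\|^2+1)d\tau\bigg)^{1/2}.
$$
Thus, $\|\na u\|$ is continuous. As $u$ is weakly continuous in $H^1(\Omega)$, it follows
that $u\in C^0([0,T];H^1(\Omega))$.

{\em Step 3: Second derivatives.} If $D(\Delta)\subset H^2(\Omega)$, this embedding is
continuous by the closed graph theorem, and $u\in L^2(0,T;H^2(\Omega))$. The inclusion
holds for $C^{1,1}$ domains and for convex domains \cite[Sections 2.4 and 3.2]{Gri85}.
\end{proof}

\begin{remark}[$H^2$ regularity may fail]\label{rem.H2}\rm
Following Filonov, Costabel \cite[Proposition 3.1]{Cos19} constructed a bounded $C^1$
domain $\Omega\subset\R^2$ with connected boundary such that every field in
$H^1(\Omega;\R^2)$ with vanishing normal trace vanishes on $\pa\Omega$. In this domain,
every $y\in H^2(\Omega)$ with $\na y\cdot\nu=0$ is constant on $\pa\Omega$. If
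$u\in L^2(0,T;H^2(\Omega))\cap C^0([0,T];H^1(\Omega))$ satisfies $\na u\cdot\nu=0$, then
$u(t)$ has a constant trace for a.e.\ $t$ and, by continuity, for $t=0$. Hence,
\eqref{1.v}--\eqref{1.bc} has no solution in this class for the admissible datum
$u^0(x)=\frac12+\frac14\sin x_1$.
\end{remark}


\end{document}
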